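\documentclass[a4paper,11pt]{amsproc}
\usepackage[english]{babel}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf{Remark}}
\newtheorem{nota}[thm]{\bf}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\e}{\epsilon}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\X}{\mathcal X}
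\newcommand{\Y}{\mathcal Y}

\begin{document}
\title{Counting non-effective theta characteristics by specialization.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of non-effective theta characteristics of a smooth curve of genus $g$ is bounded from below in terms of a nodal reduction. It is shown to be at least $\binom{2g+1}{g}$, the number for a hyperelliptic curve, when the reduction is a binary curve, and when the reduction is irreducible and rational and $g$ is large. It is shown to be $4^{g-o(g)}$ when the abelian rank and the number of components of the reduction are $o(g)$. The nodes are allowed to be in arbitrary position. Whether the hyperelliptic bound holds for all curves is left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A smooth curve $C$ of genus $g$, in characteristic other than $2$, has $4^g$ theta characteristics. Our subject is the number $N(C)$ of those having no non-zero section. Over the complex numbers this is the number of non-vanishing theta constants of the Jacobian. For a general curve it equals $2^{g-1}(2^g+1)$, the number of even characteristics. For a hyperelliptic curve it equals
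$$
\binom{2g+1}{g}\sim \frac{2\cdot 4^g}{\sqrt{\pi g}},
$$
and one would like to know whether any curve has fewer.

The lower bounds in the literature come from the theory of abelian varieties. Marcucci and Pirola \cite{MP} bounded the number of points of order two on a theta divisor, and deduced that $N(C)\geq 2^g$. After an improvement in \cite{APPS}, Pareschi and Salvati Manni \cite{PS} obtained the bound $3^g$; see also \cite{Par}. This is optimal for principally polarized abelian varieties, because of products of elliptic curves. It is exponentially smaller than the hyperelliptic number, which is recorded for comparison in \cite{PS}.

We approach the question by letting $C$ specialize to a nodal curve $X$. The limits of theta characteristics are well understood, through the work of Harris \cite{Har}, Cornalba \cite{Cor} and Caporaso--Casagrande \cite{CC}; a tropical account is given by Jensen and Len \cite{JL}. What has to be decided is how many of these limits have sections. No genericity can be assumed here, since a curve with many vanishing theta constants has a very special reduction.

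We prove that
\begin{equation}\label{main}
N(C)\geq \binom{2g+1}{g}
\end{equation}
whenever $X$ is a binary curve, that is, a union of two smooth rational curves meeting at $g+1$ nodes. In this case we show, more precisely, that for every $r\ge1$ the curve $C$ has no more theta characteristics with $h^0\geq r$ than a hyperelliptic curve has; see Theorem~\ref{binary}. We also prove (\ref{main}) when $X$ is irreducible and rational, provided $g$ is large; see Theorem~\ref{irred}. In both cases the bound is attained, and equality forces $X$ to be hyperelliptic.

For an arbitrary $X$, having $c$ components whose geometric genera add up to $a$, Theorem~\ref{general} gives
$$
N(C)\geq 4^g\cdot 64^{-a}\cdot(15+10g/c)^{-c/2}.
$$
So the base $3$ of \cite{PS} can be replaced by $4-o(1)$, which is best possible, as soon as $a+c=o(g)$.

We do not prove (\ref{main}) for all curves. For instance, our results add nothing to \cite{PS} when $X$ is of compact type.

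The proofs rest on one elementary observation. A theta characteristic on a nodal curve involves a choice of sign at each node. If one changes the sign at a node where some section does not vanish, then $h^0$ drops by exactly one. This is a form of the isotropy argument used by Mumford \cite{Mum} and Harris \cite{Har} to study parity. Now, for degree reasons, a section cannot vanish at much more than half of the nodes. Hence $h^0$, as a function of the signs, is pulled towards zero about as strongly as the absolute value of a simple random walk, and the hyperelliptic curves are those for which it is such a walk.

Section~\ref{agsec} collects known facts about theta characteristics on nodal curves. Section~\ref{signsec} turns the above observation into counting estimates. Section~\ref{specsec} transfers estimates from the special fiber to the generic one. Section~\ref{loopsec} contains the finer analysis, an extremal problem on graphs, required by irreducible curves. The three theorems are proved in Section~\ref{mainsec}, which ends with examples and open questions.

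\section{Preliminaries on nodal curves.}\label{agsec}

\begin{nota}{\it Dual graphs.}
We fix an algebraically closed field $k$ of characteristic different from $2$, and a square root $\sqrt{-1}\in k$. A nodal curve is a reduced projective curve over $k$, not necessarily connected, whose singularities are nodes.

Let $X$ be a connected nodal curve of arithmetic genus $g$, and let $\G$ be its dual graph. For a vertex $v$ we write $C_v$ for the normalization of the corresponding component, $g_v$ for the genus of $C_v$, and $\val(v)$ for the valency of $v$, loops being counted twice. We set
$$
a=\sum_v g_v,\qquad b=b_1(\G),\qquad c=|V(\G)|,
$$
so that $g=a+b$.

A set of edges $\D\subset E(\G)$ is {\it even} if every vertex has even valency in $\D$. There are $2^b$ even sets. We denote by $X_\D$ the curve obtained by normalizing the nodes of $X$ which are not in $\D$.

Following \cite{Cap}, we call $X$ {\it binary} if it has two components, both smooth and rational. A binary curve is {\it hyperelliptic} if some isomorphism between its components matches the two branches of every node. An irreducible rational nodal curve is {\it hyperelliptic} if some involution of its normalization exchanges the two branches of every node.
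\end{nota}

\begin{nota}\label{theta}{\it Theta characteristics.}
Let $Z$ be a nodal curve whose dual graph $\G_Z$ has all valencies even; the curves $X_\D$ are of this kind. Let $\Th(Z)$ be the set of isomorphism classes of line bundles $\kappa$ on $Z$ with $\kappa^2\cong\omega_Z$. We recall its description from \cite{Har}.

Let $B_v\subset C_v$ be the set of branches of nodes. There are $4^{g_v}$ square roots $L_v$ of $\omega_{C_v}(B_v)$, and
\begin{equation}\label{degree}
\deg L_v=g_v-1+|B_v|/2.
\end{equation}
For each of them we fix an isomorphism $L_v^2\cong\omega_{C_v}(B_v)$ and, at each $p\in B_v$, a basis of the fiber of $L_v$ whose square has residue $1$. A section $s$ of $L_v$ then has a value $s(p)\in k$, and the residue theorem gives
\begin{equation}\label{residue}
\sum_{p\in B_v}s(p)s'(p)=0\qquad\text{for all } s,s'\in H^0(C_v,L_v).
\end{equation}

Call $p_e,q_e$ the branches of the node $e$. Given $L=(L_v)$ and signs $\e=(\e_e)$, let $\kappa(L,\e)$ be the line bundle on $Z$ whose local sections are those of $L$ satisfying
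\begin{equation}\label{glue}
s(q_e)=\e_e\sqrt{-1}\,s(p_e)\qquad\text{for all }e.
\end{equation}
Squares of such sections have opposite residues at $p_e$ and $q_e$, so $\kappa(L,\e)\in\Th(Z)$.

The elements of $\Th(Z)$ which pull back to a given $L$ form a torsor under $H^1(\G_Z,\{\pm1\})$, acting by changes of sign. Hence every element of $\Th(Z)$ arises from the same number of pairs $(L,\e)$. In other words, a uniformly random theta characteristic is obtained by choosing the $L_v$ and the $\e_e$ uniformly and independently.

We denote by $P(Z)$ the proportion of $\kappa\in \Th(Z)$ with $h^0(\kappa)=0$, and by $Q_r(Z)$ the proportion with $h^0(\kappa)\geq r$.
\end{nota}

The following weak form of the results of \cite{MP} and \cite{PS} is all we need from the theory of abelian varieties.

\begin{fact}\label{onepoint}
Let $(A,\Theta)$ be a principally polarized abelian variety over $k$. Then $\Theta$ contains no translate of $A[2]$.
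\end{fact}

To see this, take $\Theta$ symmetric. The divisors $[2]^*(\Theta+\eta)$, for $\eta\in A[2]$, are the translates of $[2]^*\Theta\in|4\Theta|$ by the points of $A[4]$. They span $|4\Theta|$, because the theta group acts irreducibly on the space of sections \cite[\S1]{Meq}. Since $|4\Theta|$ has no base points, the divisors $\Theta+\eta$ have no common point.

\section{Sign systems}\label{signsec}

For $\e\in\{\pm1\}^n$ and $I\subset\{1,\dots,n\}$, let $\e^I$ be the result of changing the signs indexed by $I$. We write $\e^i$ for $\e^{\{i\}}$. The next definition isolates a property which is familiar from Bouchet's theory of isotropic systems \cite{Bou}.

\begin{defi}
A {\it sign system} of length $n\geq1$ consists of a finite dimensional $k$-vector space $W$, linear forms $x_1,\dots,x_n$ on $W$, and a subspace $H(\e)\subset W$ for each $\e\in\{\pm1\}^n$. Setting
$$
S(\e)=\{i:\ x_i\text{ does not vanish identically on }H(\e)\},
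$$
we require that
\begin{enumerate}[(i)]
\item if $H(\e)\neq0$, then $S(\e)\neq\emptyset$;
\item if $i\in S(\e)$, then $H(\e^i)=H(\e)\cap\ker x_i$.
\end{enumerate}
We put $h(\e)=\dim H(\e)$ and $u(\e)=n-|S(\e)|$.
\end{defi}

Condition (ii) gives
\begin{equation}\label{down}
i\in S(\e)\quad\Longrightarrow\quad h(\e^i)=h(\e)-1\ \text{ and }\ S(\e^i)\subset S(\e)\smallsetminus\{i\}.
\end{equation}

In the next two examples, ``isotropic'' means totally isotropic for the standard bilinear form $\langle\ ,\ \rangle$.

\begin{example}\label{ex1}
Let $W,U\subset k^n$ be isotropic subspaces, let $x_i$ be the coordinates, and set
$$
H(\e)=\{s\in W:\ \e s\in U\},
$$
where $\e$ acts coordinatewise. If $s\in H(\e)$ and $s'\in H(\e^i)$, then
$$
0=\langle s,s'\rangle-\langle\e s,\e^is'\rangle=2x_i(s)x_i(s').
$$
So if $i\in S(\e)$, the form $x_i$ vanishes on $H(\e^i)$. As $\e$ and $\e^i$ agree on $\ker x_i$, we have a sign system.
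\end{example}

\begin{example}\label{ex2}
Let $W\subset k^{2n}$ be isotropic, let $x_1,y_1,\dots,x_n,y_n$ be the coordinates, and set
$$
H(\e)=\{s\in W:\ y_j(s)=\e_j\sqrt{-1}\,x_j(s)\text{ for all }j\}.
$$
For $s\in H(\e)$ and $s'\in H(\e^i)$ we have $0=\langle s,s'\rangle=2x_i(s)x_i(s')$, and we obtain a sign system as before.
\end{example}

Our first estimate compares $h$ with the absolute value of a random walk.

\begin{lemma}\label{tail}
Consider a sign system of length $2m$ such that $u(\e)\leq m-h(\e)$ whenever $h(\e)>0$. Then for all $r\geq1$
$$
\#\{\e:\ h(\e)\geq r\}\leq 2\sum_{h\geq r}\binom{2m}{m-h}.
$$
\end{lemma}

\begin{proof}
Let $n_h$ be the number of $\e$ with $h(\e)=h$; it is zero for $h>m$. There are at least $(m+h+1)n_{h+1}$ pairs $(\e,i)$ with $h(\e)=h+1$ and $i\in S(\e)$. By (\ref{down}), the injection $(\e,i)\mapsto(\e^i,i)$ sends them to pairs $(\e',i)$ with $h(\e')=h$ and $i\notin S(\e')$. Therefore
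\begin{equation}\label{ratios}
(m+1)n_1\leq 2m\,n_0,\qquad (m+h+1)n_{h+1}\leq(m-h)n_h\quad(1\leq h< m).
\end{equation}
The numbers $\mu_0=\binom{2m}{m}$ and $\mu_h=2\binom{2m}{m-h}$, for $1\le h\leq m$, satisfy (\ref{ratios}) with equality. Hence $n_h/\mu_h$ is non-increasing. Moreover $\sum n_h=\sum\mu_h=4^m$.

We may assume $r\leq m$. If $n_r\leq\mu_r$, then $n_h\leq\mu_h$ for all $h\geq r$. Otherwise $n_h\geq\mu_h$ for all $h<r$. In both cases $\sum_{h\geq r}n_h\leq\sum_{h\geq r}\mu_h$.
\end{proof}

\begin{nota}{\it Loads.}
We shall also need a more flexible way of counting. Put a unit mass on each $\e$. Starting from the largest value of $h$, let each $\e$ with $h(\e)>0$ pass all it holds, in equal shares, to the $\e^i$ with $i\in S(\e)$. The total mass $\ell(\e)$ that visits $\e$ is its {\it load}. Thus
\begin{equation}\label{load}
\ell(\e)=1+\sum_{i:\ i\in S(\e^i)}w(\e^i),\qquad\text{where }\ w(\e)=\frac{\ell(\e)}{|S(\e)|}\ \text{ if }h(\e)>0.
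\end{equation}
Summing over all $\e$, we find
\begin{equation}\label{mass}
\sum_{h(\e)=0}\ell(\e)=2^n.
\end{equation}

For $0\leq u\leq n-1$ put
$$
\phi(u)=\int_0^1(1+x)^u(1-x)^{n-1-u}\,dx,
$$
and put $\phi(-1)=0$. The function $\phi$ is strictly increasing. Integration by parts, followed by induction on $u$, gives
\begin{equation}\label{phi}
(n-u)\phi(u)=1+u\,\phi(u-1)=\binom nu^{-1}\sum_{i=0}^u\binom ni\qquad(0\le u\le n-1).
\end{equation}
\end{nota}

\begin{lemma}\label{wphi}
If $h(\e)>0$, then $w(\e)\leq\phi(u(\e))$.
\end{lemma}

\begin{proof}
Let $u=u(\e)$. By (\ref{down}), each $i$ occurring in (\ref{load}) lies outside $S(\e)$ and satisfies $u(\e^i)\leq u-1$. By induction on $u$ we get $\ell(\e)\leq1+u\,\phi(u-1)$, and we conclude by (\ref{phi}).
\end{proof}

\begin{lemma}\label{defect}
Let $\gamma\geq 0$ be an integer. Consider a sign system of length $n$ such that $u(\e)\leq n/2-1+\gamma$ whenever $h(\e)>0$. Then the proportion of $\e$ with $h(\e)=0$ is at least $16^{-\gamma}(5n+5)^{-1/2}$.
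\end{lemma}

\begin{proof}
By (\ref{mass}) there is at least one such $\e$, which suffices if $n\leq4\gamma$. Assume $n>4\gamma$. If $h(\e)>0$, Lemma~\ref{wphi} gives
$$
w(\e)\leq\int_0^1(1-x^2)^{n/2-\gamma}(1+x)^{2\gamma-1}dx\leq4^\gamma\int_0^\infty e^{-nx^2/4}dx=4^\gamma\sqrt{\pi/n}.
$$
So every load is at most $1+4^\gamma\sqrt{\pi n}\leq4^\gamma\sqrt{5n+5}$, and the lemma follows from (\ref{mass}).
\end{proof}

\section{Specialization of theta characteristics}\label{specsec}

Let $R$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$.

\begin{defi}
Let $C$ be a smooth, projective, geometrically connected curve over $K$. We say that $C$ {\it has reduction} $X$ if there is a flat projective morphism $\X\to\Spec R$ whose generic fiber is $C$ and whose special fiber is the nodal curve $X$.
\end{defi}

Theta characteristics of $C$ are always taken over an algebraic closure of $K$. We write $N(C)$ for the number of them with $h^0=0$, and $E_r(C)$ for the number with $h^0\geq r$.

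The next proposition is in substance the count of limit theta characteristics of \cite{Cor} and \cite{CC}, combined with semicontinuity; compare also \cite{JL}. We include a proof which applies in mixed characteristic too.

\begin{prop}\label{spe}
If $C$ has reduction $X$, then
$$
N(C)\geq2^{2a+b}\sum_{\D\text{ even}}P(X_\D),\qquad E_r(C)\leq2^{2a+b}\sum_{\D\text{ even}}Q_r(X_\D)\quad(r\geq 1).
$$
\end{prop}

\begin{proof}
After a ramified quadratic extension of $R$, we may assume that $\X$ has local equation $xy=t^{2l_e}$ at the node $e$, where $t$ is a uniformizer and $l_e\geq1$. Let $\Y$ be the minimal resolution of $\X$. Its special fiber $Y$ is reduced, and is obtained from $X$ by replacing each node $e$ with a chain of smooth rational curves $D_{e,1},\dots,D_{e,2l_e-1}$.

For an even set $\D$ define
$$
F_\D=\sum_{e\notin\D}\ \sum_{i}\min(i,2l_e-i)\,D_{e,i},\qquad \cM_\D=\omega_{\Y/R}(-F_\D).
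$$
Let $Y_\D\subset Y$ be the union of the components which do not occur in $F_\D$. Since $F_\D$ has coefficient $1$ at both ends of each of its chains, $\cM_\D$ restricts to $\omega_{Y_\D}$ on $Y_\D$. For $e\notin\D$, the degree of $\cM_\D$ is $2$ on $D_{e,l_e}$ and $0$ on the other $D_{e,i}$. So $\cM_\D$ has even degree on every component of $Y$. The group $\Pic^0Y$ is an extension of an abelian variety of dimension $a$ by a torus of dimension $b$. Hence $\cM_\D|_Y$ has exactly $2^{2a+b}$ square roots.

The restriction $\Pic\Y\to\Pic Y$ is surjective, and its kernel is uniquely $2$-divisible. Indeed, $\Pic\Y$ is the inverse limit of the Picard groups of the infinitesimal neighborhoods of $Y$, and each transition map is surjective with kernel the $k$-vector space $H^1(Y,\cO_Y)$. Therefore each square root of $\cM_\D|_Y$ lifts to a unique square root $\cL$ of $\cM_\D$. The restriction $\cL|_C$ is a theta characteristic.

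We claim that distinct pairs $(\D,\cL)$ give distinct theta characteristics. Suppose that $(\D,\cL)$ and $(\D',\cL')$ give the same one. Then $\cL|_C\cong\cL'|_C$ already over $K$, so $\cL'\cong\cL(V)$ for a divisor $V$ supported on $Y$. The divisor $2V+F_{\D'}-F_\D$ is principal and supported on $Y$, so it equals $\lambda Y$ for an integer $\lambda$. Looking at a non-exceptional component, we see that $\lambda$ is even. Looking at the components $D_{e,1}$, we then see that $\D=\D'$. Hence $V=(\lambda/2)Y$ and $\cL\cong\cL'$, as claimed. There are $2^b\cdot2^{2a+b}=4^g$ pairs, so every theta characteristic of $C$ is obtained exactly once.

Next we compare sections. On the chain over a node $e\notin\D$, the bundle $\cL$ has degree $1$ on one component and $0$ on the others. So it has a unique section on this chain with prescribed values at the two points where the chain meets $Y_\D$. By semicontinuity,
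$$
h^0(C,\cL|_C)\leq h^0(Y,\cL|_Y)=h^0(Y_\D,\cL|_{Y_\D}).
$$
Pull-back along the contraction $Y_\D\to X_\D$ identifies $\Th(X_\D)$ with $\Th(Y_\D)$, and preserves $h^0$.

Finally, $\Pic^0Y\to\Pic^0Y_\D$ is surjective and its kernel is a torus, so it is surjective on $2$-torsion. Consequently, as $\cL$ varies among the $2^{2a+b}$ square roots of $\cM_\D$, the restriction $\cL|_{Y_\D}$ takes every value in $\Th(Y_\D)$ equally often. Both inequalities follow.
\end{proof}

\section{A refinement for irreducible curves}\label{loopsec}

In this section $Z$ is an irreducible rational curve with $n$ nodes. We wish to compare $P(Z)$ with
$$
\beta_n=2^{-n}\binom{n}{\lfloor n/2\rfloor}.
$$
For even $n$, Lemma~\ref{wphi} is enough. For odd $n$ it falls slightly short, and we must compute the loads more precisely. They will be expressed by the following invariant of a graph.

\begin{defi}
Let $G$ be a simple graph on $n\geq1$ vertices. For a non-empty independent set $I$, let $S(I)$ be the set of vertices which lie in $I$ or are adjacent to a vertex of $I$, and let $u(I)=n-|S(I)|$. Define, by descending induction on $|I|$,
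$$
w(I)=\frac1{|S(I)|}\Big(1+\sum_{j\notin S(I)}w(I\cup\{j\})\Big),\qquad\text{and put}\quad \ell(G)=1+\sum_iw(\{i\}).
$$
\end{defi}

As in Lemma~\ref{wphi}, we have $w(I)\leq\phi(u(I))$. Equality holds for all $I$ if $G$ is complete bipartite.

On passing to the complement of $G$, the next lemma becomes a weighted relative of the problem of maximizing the number of cliques in a graph of bounded degree, solved by Cutler and Radcliffe \cite{CR}. We do not use their theorem.

\begin{lemma}\label{graph}
There is an integer $n_*$ with the following property. Let $G$ be a simple graph on $n$ vertices, all of degree at least $\lfloor n/2\rfloor$. If $n$ is even, or if $n\geq n_*$, then
$$
\ell(G)\leq1/\beta_n.
$$
If $n=2m\geq4$ and equality holds, then $G$ is the complete bipartite graph $K_{m,m}$.
\end{lemma}

\begin{proof}
Let $n=2m$. Every vertex has $u(\{i\})\leq m-1$, so by (\ref{phi})
$$
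\ell(G)\leq1+2m\,\phi(m-1)=1/\beta_n.
$$
If $m\geq2$ and equality holds, then every vertex has $u=m-1$ and every independent pair has $u=m-2$. So all degrees equal $m$, and non-adjacent vertices have the same neighbors. Hence $G=K_{m,m}$.

From now on let $n=2m-1$, with $m$ large. A non-empty independent set has $u(I)\leq m-|I|$. Call it {\it tight} if equality holds. This happens exactly when all its vertices have degree $m-1$ and have the same neighbors. Accordingly, we divide the vertices of degree $m-1$ into {\it classes}, two of them being in the same class if they have the same neighbors. The tight sets are then the non-empty subsets of the classes. Let $T_j$ be the number of ordered $j$-tuples of distinct vertices forming a tight set, and put
$$
\tau_j=\frac{T_j}{m(m-1)\cdots(m-j+1)}\qquad(1\leq j\leq m).
$$

\smallskip\noindent
{\it Step 1: a bound for $\ell(G)$ in terms of the $\tau_j$.}
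Set $e(I)=w(I)-\phi(m-1-|I|)$. If $I$ is not tight, then $e(I)\leq0$. If $I$ is tight and $|I|=j$, then (\ref{phi}) gives
$$
(m+j-1)\,e(I)=\eta_j+\sum_{l\notin S(I)}e(I\cup\{l\}),
$$
where $\eta_j=\phi(m-1-j)+\phi(m-2-j)$ for $j<m$, and $\eta_m=1$. Iterating, we obtain
\begin{equation}\label{ltau}
\ell(G)\leq1+n\,\phi(m-2)+\sum_{j=1}^mt_j\tau_j,\qquad t_j=\eta_j\prod_{i=0}^{j-1}\frac{m-i}{m+i}>0.
\end{equation}
For $G=K_{m,m-1}$ this is an equality, and all the $\tau_j$ equal $1$. Moreover, by (\ref{phi}),
$$
\ell(K_{m,m-1})=1+m\,\phi(m-1)+(m-1)\phi(m-2)=1/\beta_n.
$$
So it suffices to prove that
\begin{equation}\label{goal}
t_1(\tau_1-1)\leq\sum_{j=2}^mt_j(1-\tau_j).
\end{equation}

\smallskip\noindent
{\it Step 2: bounds for the $\tau_j$.}
If there is no class, (\ref{goal}) is clear. Otherwise let $A$ be a largest class, of size $m-\delta$. Let $B$ be the set of its $m-1$ neighbors, and let $A'$ be the set of the remaining $\delta$ vertices.

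A vertex of $A'$ has no neighbor in $A$, and at most $\delta-1$ in $A'$. Hence it is non-adjacent to at most $\delta-1$ vertices of $B$. On the other hand, a vertex of $B$ of degree $m-1$ is non-adjacent to some vertex of $A'$, since it is adjacent to all of $A$ and $|A\cup A'|=m$.

If $\delta=0$, it follows that $A$ is the only class; then all $\tau_j$ equal $1$ and we are done. Let $\delta\geq1$. By the previous paragraph, at most $\delta(\delta-1)$ vertices of $B$ have degree $m-1$. Thus $T_1\leq\min(2m,m+\delta^2)$, and
\begin{equation}\label{tau1}
\tau_1-1\leq\min(1,\delta^2/m)\leq\min(1,\delta/\sqrt m).
\end{equation}

A class other than $A$ is contained in $A'$ or in $B$. In the second case its members are all non-adjacent to one and the same vertex of $A'$. So in both cases its size is at most $\min(\delta,m-\delta)$. If $\delta\leq m/2$, this gives
\begin{align*}
T_2&\leq(m-\delta)(m-\delta-1)+(m+\delta-1)(\delta-1)\\
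&=m(m-1)-\delta(m-2\delta)-(m+\delta-1).
\end{align*}
If $\delta>m/2$, we have $T_2\leq(2m-1)(m/2-1)$. Either way, $\tau_2\leq1$. Since no class has more than $m-\delta$ elements, we also have $\tau_{j+1}\leq(1-\delta/m)\tau_j$. Therefore
\begin{equation}\label{tauj}
\tau_j\leq(1-\delta/m)^{j-2}\qquad(2\leq j\leq m).
\end{equation}
In particular, all terms on the right of (\ref{goal}) are non-negative.

\smallskip\noindent
{\it Step 3: conclusion.}
For $0\leq i\leq m-1$ we have
$$
\phi(m-1-i)=\int_0^1(1-x^2)^{m-1}\Big(\frac{1-x}{1+x}\Big)^idx.
$$
The last factor lies between $1-2ix$ and $1$, so
$$
\phi(m-1)-\frac im\leq\phi(m-1-i)\leq\phi(m-1),\qquad\text{while}\quad\phi(m-1)\geq\frac2{3\sqrt m}.
$$
Also, the product in the definition of $t_j$ is at least $1-j^2/m$. Put $J=\lceil4m^{1/4}\rceil$. These estimates show that, if $m$ exceeds an absolute constant, then $2J+1< m$ and $t_j\geq t_1/2$ for all $j\leq2J+1$.

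For each of the $J$ indices $j=J+2,\dots,2J+1$, inequality (\ref{tauj}) gives
$$
1-\tau_j\geq1-e^{-\delta J/m}\geq\tfrac12\min(1,\delta J/m).
$$
Hence the right side of (\ref{goal}) is at least
$$
t_1\min\Big(\frac J4,\frac{\delta J^2}{4m}\Big)\geq t_1\min(1,\delta/\sqrt m).
$$
Together with (\ref{tau1}), this proves (\ref{goal}).
\end{proof}

\begin{prop}\label{rational}
Let $Z$ be an irreducible rational nodal curve with $n$ nodes.
\begin{enumerate}
\item If $Z$ is hyperelliptic, then $P(Z)=\beta_n$.
\item If $n$ is even or $n\geq n_*$, then $P(Z)\geq\beta_n$.
\item If $n\geq 4$ is even and $Z$ is not hyperelliptic, then $P(Z)\geq\beta_n+2^{-n}$.
\end{enumerate}
\end{prop}

\begin{proof}
The case $n=0$ is trivial, so let $n\geq1$. In the notation of \ref{theta} we have $L=\cO_{\PP^1}(n-1)$. Put $W=H^0(\PP^1,L)$, a space of dimension $n$. By (\ref{residue}), evaluation at $p_1,q_1,\dots,p_n,q_n$ embeds $W$ as an isotropic subspace of $k^{2n}$. The spaces $H(\e)=H^0(Z,\kappa(L,\e))$ thus form the sign system of Example~\ref{ex2}.

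(1) Choose a coordinate $z$ in which the involution is $z\mapsto-z$, so that $q_i=-p_i$. We identify $W$ with the polynomials $f$ of degree less than $n$, the square of $f$ being $f^2dz/\prod(z^2-p_i^2)$. The two gluing conditions at the $i$-th node are $f(-p_i)=\pm f(p_i)$. Let $I$ be the set of nodes where the sign is negative. The conditions say that the even part of $f$ vanishes at $p_i$ for $i\in I$, and the odd part vanishes at $p_i$ for $i\notin I$. The $p_i^2$ are distinct and non-zero, so there is no non-zero solution exactly when $|I|=\lceil n/2\rceil$.

(2) Fix $\e$ with $H(\e)=0$, and set
$$
z_j^\pm(s)=s(q_j)\mp\e_j\sqrt{-1}\,s(p_j).
$$
The forms $z_j^+$ are a basis of $W^*$; let $s_1,\dots,s_n$ be the dual basis of $W$. The quadratic form $\sum z_j^+z_j^-$ vanishes on $W$, so the matrix $(z_j^-(s_i))$ is skew-symmetric. Let $G_\e$ be the graph in which $i$ and $j$ are adjacent when $z_j^-(s_i)\neq0$.

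If $j\neq i$ is not adjacent to $i$, then $s_i$ vanishes at both $p_j$ and $q_j$. As $\deg L=n-1$, there are at most $(n-1)/2$ such $j$. So all degrees in $G_\e$ are at least $\lfloor n/2\rfloor$.

The space $H(\e^I)$ is defined by $z_j^+=0$ for $j\notin I$ and $z_j^-=0$ for $j\in I$. Hence, if $I$ is a non-empty independent set, $H(\e^I)$ is spanned by the $s_i$ with $i\in I$, and $S(\e^I)=S(I)$. It follows that the indices occurring in (\ref{load}) for $\e^I$ are exactly the $j\notin S(I)$, and that all indices occur for $\e$. Therefore $w(\e^I)=w(I)$ and $\ell(\e)=\ell(G_\e)$. By Lemma~\ref{graph} we have $\ell(\e)\leq1/\beta_n$, and (\ref{mass}) gives $P(Z)\geq\beta_n$.

(3) Since $2^nP(Z)$ and $2^n\beta_n$ are integers, we must show that $P(Z)=\beta_n$ implies that $Z$ is hyperelliptic. Write $n=2m$, and pick $\e$ with $H(\e)=0$. Equality in (2) forces $G_\e=K_{m,m}$. Let $I$ and $I'$ be the two sides, and put $\e'=\e^I$, so that $\e^{I'}=-\e'$. Then
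$$
W=H(\e')\oplus H(-\e').
$$
Let $\iota$ be the involution of $W$ acting as $1$ on the first summand and as $-1$ on the second. By (\ref{glue}),
$$
s(q_j)=\e'_j\sqrt{-1}\,(\iota s)(p_j)\qquad\text{for all }s\in W\text{ and all } j.
$$
Embed $\PP^1$ as a rational normal curve in $\PP^{n-1}$ by means of $W$. The projective involution induced by $\iota$ exchanges $p_j$ and $q_j$ for every $j$. A rational normal curve in $\PP^{n-1}$ is determined by any $n+2$ of its points \cite[Theorem 1.18]{HarAG}, and $2n\geq n+2$. So this involution preserves the curve, and $Z$ is hyperelliptic.
\end{proof}

\section{On the number of non-effective theta characteristics}\label{mainsec}

Throughout this section $C$ has genus $g\geq2$ and has reduction $X$, in the sense of Section~\ref{specsec}. We first record the two known results against which ours are to be measured. For the first see \cite{Mum}; the second follows from \cite[Theorem 1.1]{PS}.

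\begin{nota}\label{hyp}{\bf The hyperelliptic count.}
{\it A hyperelliptic curve of genus $g$ has $\binom{2g+1}{g}$ theta characteristics with $h^0=0$, and $\binom{2g+2}{g+1-2h}$ with $h^0=h$, for each $h\geq1$.}
\end{nota}

\begin{nota}{\bf The bound of Pareschi and Salvati Manni.}
{\it Every smooth complex curve of genus $g$ has at least $3^g$ non-effective theta characteristics.}
\end{nota}

\begin{thm}[Binary reduction]\label{binary}
Assume that $X$ is a binary curve. Then for every $r\geq1$
$$
E_r(C)\leq\sum_{h\geq r}\binom{2g+2}{g+1-2h}.
$$
Moreover $N(C)\geq\binom{2g+1}{g}$, and if equality holds then $X$ is hyperelliptic.
\end{thm}

\begin{proof}
Here $a=0$ and $b=g$, and $\D$ is even exactly when $|\D|$ is even. Let $|\D|=2m$. If $m=0$, then $X_\D$ is a disjoint union of two lines and $P(X_\D)=1$.

Let $m\geq1$. Both bundles $L_v$ are $\cO_{\PP^1}(m-1)$. By (\ref{residue}), evaluation at the branches identifies their spaces of sections with isotropic subspaces $W,U\subset k^{2m}$ of dimension $m$. Take all the $p_e$ on the first component. Then, by (\ref{glue}), $H^0(X_\D,\kappa(L,\e))$ is the space $H(\e)$ of Example~\ref{ex1}. If $H(\e)\neq0$, its elements are sections of $\cO_{\PP^1}(m-1)$ with $u(\e)$ common zeros, so $h(\e)\leq m-u(\e)$. Lemma~\ref{tail} now gives
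\begin{equation}\label{binbound}
Q_r(X_\D)\leq2^{1-2m}\sum_{h\geq r}\binom{2m}{m-h},\qquad P(X_\D)\geq2^{-2m}\binom{2m}{m}.
\end{equation}

Comparing the coefficients of $x^{2h}$ in $(2+x+x^{-1})^{g+1}=x^{-g-1}(1+x)^{2g+2}$, we find
$$
\sum_m\binom{g+1}{2m}2^{g+1-2m}\binom{2m}{m-h}=\binom{2g+2}{g+1-2h}\qquad(h\geq0).
$$
Inserting (\ref{binbound}) in Proposition~\ref{spe}, we get the bound on $E_r(C)$, and
$$
N(C)\geq\frac12\binom{2g+2}{g+1}=\binom{2g+1}{g}.
$$

Suppose that equality holds. If $g=2$, every binary curve is hyperelliptic, so let $g\geq3$ and take any $\D$ with four elements. Equality in (\ref{binbound}) means $n_0=6$, in the notation of Lemma~\ref{tail}. Then $n_1\leq8$ by (\ref{ratios}), so $n_2>0$. Thus $\e W=U$ for some $\e$, which says that the two ordered quadruples of branches of $\D$ are projectively equivalent. Since $\D$ is arbitrary, the isomorphism between the components which matches three given nodes matches all of them.
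\end{proof}

\begin{thm}[Irreducible rational reduction]\label{irred}
There is an absolute constant $g_*$ such that the following holds for $g\geq g_*$. If $X$ is irreducible and rational, then
$$
N(C)\geq\binom{2g+1}{g},
$$
and if equality holds then $X$ is hyperelliptic.
\end{thm}

\begin{proof}
Now $\G$ consists of $g$ loops, and every $\D$ is even. Taking constant terms in
$$
(1+x)(2+x+x^{-1})^g=x^{-g}(1+x)^{2g+1},
$$
we find $2^g\sum_\D\beta_{|\D|}=\binom{2g+1}{g}$. So Proposition~\ref{spe} gives
\begin{equation}\label{excess}
N(C)-\binom{2g+1}{g}\geq2^g\sum_\D\big(P(X_\D)-\beta_{|\D|}\big).
\end{equation}
If $X$ is hyperelliptic, so is every $X_\D$, and the right side vanishes by Proposition~\ref{rational}(1).

Assume that $X$ is not hyperelliptic. Given two nodes, there is exactly one involution of $\PP^1$ exchanging the branches of each. Hence there is a set $\D_0$ of three nodes such that $X_\D$ is not hyperelliptic for any $\D\supset\D_0$. By Proposition~\ref{rational}(3), the sets $\D\supset\D_0$ of even cardinality contribute to the right side of (\ref{excess}) at least
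$$
\sum_{j\text{ odd}}\binom{g-3}{j}2^{g-3-j}=\frac{3^{g-3}-1}{2}.
$$
By Proposition~\ref{rational}(2), a negative contribution can only come from a set with $|\D|<n_*$. There are at most $g^{n_*}$ such sets, and each contributes at least $-2^g$. So the right side of (\ref{excess}) is positive for all large $g$.
\end{proof}

\begin{remark}
Both theorems are sharp in every genus to which they apply. Let $R=\mathbb C[[t]]$, and let $f\in\mathbb C[x]$ have simple non-zero roots. If $\deg f=g+1$, the curve $y^2=f(x)^2+t$ has binary reduction. If $\deg f=g$, the curve $y^2=xf(x)^2+t$ has irreducible rational reduction. By \ref{hyp}, all the bounds are attained by these curves.
\end{remark}

\begin{thm}[Arbitrary reduction]\label{general}
For every $X$ we have
$$
N(C)\ \geq\ 4^g\cdot64^{-a}\prod_{v\in V(\G)}\big(5\val(v)+5\big)^{-1/2}\ \geq\ 4^g\cdot64^{-a}\,(15+10g/c)^{-c/2}.
$$
In particular, $N(C)=4^{g-o(g)}$ along any sequence of curves with $a+c=o(g)$.
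\end{thm}

\begin{proof}
Since $\sum\val(v)=2(b+c-1)\leq2g+2c$, the second inequality follows from the inequality of arithmetic and geometric means. For the first, by Proposition~\ref{spe}, it suffices to prove that each $Z=X_\D$ satisfies
\begin{equation}\label{product}
P(Z)\geq\prod_v64^{-g_v}\big(5|B_v|+5\big)^{-1/2},
\end{equation}
where $B_v$ refers to the nodes of $Z$, so that $|B_v|\leq\val(v)$.

Order the components of $Z$, and let $Z_j$ be the union of the first $j$ of them. For a node joining two different components, let $q_e$ be the branch on the later one. Choose $\kappa=\kappa(L,\e)$ at random, as in \ref{theta}. Let $V_j$ be the space of sections of $\kappa$ which vanish identically on all components after the $j$-th. It depends only on the roots $L_v$ and the signs $\e_e$ belonging to the components and the nodes of $Z_j$. We have $V_0=0$ and $V_c=H^0(Z,\kappa)$.

Fix $j\geq 1$, and fix all the choices on $Z_{j-1}$ in such a way that $V_{j-1}=0$. Let $v$ be the $j$-th vertex. To obtain (\ref{product}), we show that $V_j=0$ with conditional probability at least $64^{-g_v}(5|B_v|+5)^{-1/2}$.

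First, with probability at least $4^{-g_v}$ we have
\begin{equation}\label{inj}
H^0(C_v,L_v(-B_v))=0.
\end{equation}
This is clear if $g_v=0$. Otherwise, fix an effective divisor $D$ of degree $|B_v|/2$ on $C_v$. The bundles $L_v(D-B_v)$ form a translate of the $2$-torsion subgroup in $\Pic^{g_v-1}C_v$, and one of them has no sections by Fact~\ref{onepoint}.

Fix an $L_v$ satisfying (\ref{inj}). Write $B_v=B^+\sqcup B^-$, where $B^+$ consists of the branches of the nodes leading to later components. Put $n=|B^-|$ and $W=H^0(C_v,L_v(-B^+))$. If $n=0$, then $W=0$ and $V_j=V_{j-1}=0$. So let $n\geq1$. By (\ref{inj}) and (\ref{residue}), evaluation at $B^-$ embeds $W$ as an isotropic subspace of $k^n$.

We define a second subspace $U\subset k^n$. Let $V'$ be the space of sections of $\kappa|_{Z_{j-1}}$ vanishing at the points where $Z_{j-1}$ meets the components after the $j$-th. Let $U'$ be the space of vectors $(s(p_e))_e$, where $s\in V'$ and $e$ runs over the nodes joining $Z_{j-1}$ to the $j$-th component. Summing (\ref{residue}) over the components of $Z_{j-1}$, and using (\ref{glue}) to cancel the terms coming from its nodes, we see that $U'$ is isotropic. Let $U$ be the direct sum of $U'$, placed in the coordinates $q_e$, and of one line $k\cdot(1,\sqrt{-1})$ in the coordinates $(p_e,q_e)$ for each loop $e$ at $v$. Then $U$ is isotropic.

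Now choose independent random signs at the $n$ points of $B^-$. Give each node joining $Z_{j-1}$ to the $j$-th component the sign of $q_e$, and give each loop the product of the signs of its branches. This produces the uniform distribution on the signs of these nodes. Since $V_{j-1}=0$, restriction to $C_v$ identifies $V_j$ with the space $H(\e)$ of Example~\ref{ex1}.

If $H(\e)\neq0$, a non-zero element of it vanishes on $B^+$ and at $u(\e)$ points of $B^-$. By (\ref{degree}),
$$
u(\e)\leq g_v-1+\frac{n+|B^+|}{2}-|B^+|\leq\frac n2-1+g_v.
$$
By Lemma~\ref{defect}, $V_j=0$ with probability at least $16^{-g_v}(5n+5)^{-1/2}$. Multiplying by $4^{-g_v}$, we obtain the required bound.
\end{proof}

\begin{example}
Let $p$ be an odd prime not dividing $M$. By \cite[VI.6]{DR}, the modular curve $X_0(pM)$ has a nodal reduction at $p$ consisting of two copies of $X_0(M)$, crossing at the supersingular points.

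For $M=1$ this is a binary curve, so Theorem~\ref{binary} applies to every $X_0(p)$ of genus at least $2$. In general $c=2$, and the Riemann--Hurwitz formula gives $a\leq2+2(g-1)/(p+1)$. The largest prime factor of a squarefree integer tends to infinity with that integer. So, by Theorem~\ref{general}, the curves $X_0(M)$ with $M$ squarefree have $4^{g-o(g)}$ non-effective theta characteristics.
\end{example}

The restriction on the genus in Theorem~\ref{irred} comes from the odd case of Lemma~\ref{graph}. That lemma does need a restriction, because the pentagon has $\ell(G)=10/3>16/5=1/\beta_5$. We know of no reason why the theorem should need one.

\begin{prob}
Prove Theorem~\ref{irred} for every $g\geq2$.
\end{prob}

The theorems above support the following statement, which we have not been able to prove.

\begin{conj}\label{conj}
Every smooth complex curve $C$ of genus $g\geq2$ satisfies $N(C)\geq\binom{2g+1}{g}$, with equality only if $C$ is hyperelliptic.
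\end{conj}

\begin{remark}
The curves violating this inequality form a closed subset of $M_g$. By Theorems~\ref{binary} and \ref{irred}, its closure in $\overline{M}_g$ contains no binary curve and, for $g\geq g_*$, no irreducible rational curve. Proposition~\ref{spe} alone cannot extend this to the whole boundary: if $X$ is a tree of $g$ elliptic curves, it yields exactly $3^g$.
\end{remark}

\end{document}
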